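\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qs}{\mathcal{Q}^*}
\newcommand{\e}{\varepsilon}
\newcommand{\ovb}{\overline{b}}
\newcommand{\ovxi}{\overline{\xi}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Membranes with linear growth and bending moment:\\
a short proof by superposition of translates}
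\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Babadjian, Zappale and
Zorgati on the 3D-2D $\Gamma$-limit of energies with linear growth and
bending moment. All the singular terms of the lower bound are deduced
from the bulk estimate, by adding up generic translates of the
deformation. Neither Alberti's Rank One Theorem, nor a substitute for
it, nor any convexity property of the limit density is used. The
original hypothesis on the recession function is not needed.

\medskip

\begin{center}
{\bf R\'esum\'e}
\end{center}

Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de r\'eduction
de dimension de Babadjian, Zappale et Zorgati. Tous les termes
singuliers de la borne inf\'erieure se d\'eduisent de l'estimation de
volume, en sommant des translat\'ees g\'en\'eriques de la
d\'eformation. Ni le th\'eor\`eme de rang un d'Alberti, ni
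l'hypoth\`ese sur la fonction de r\'ecession ne sont n\'ecessaires.
\end{abstract}

\section{Introduction}

\noindent A membrane model replaces the elastic energy of a thin body
by an energy carried by its mid-plane. When the two faces of the body
are loaded by large opposite forces, the deformation of the mid-plane
no longer determines the work of the loads. One must also keep track of
a Cosserat vector, which records the relative displacement of the faces.

For densities with growth of order $p>1$, the nonlinear membrane model
was obtained by $\Gamma$-convergence by Le Dret and Raoult \cite{LR},
and extended to inhomogeneous films in \cite{BFF}. Bouchitt\'e, Fonseca
and Mascarenhas \cite{BFM} added the bending moment and found the cell
formula recalled below. Linear growth was treated by Babadjian, Zappale
and Zorgati \cite{BZZ}. In that case the limit deformation is a $BV$
function and the Cosserat vector is a measure. Our purpose is to give a
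simpler proof of their theorem.

Let $\omega\subset\Rb^2$ be bounded and open, and put $I:=(-1/2,1/2)$,
$Q':=I^2$, $\Omega:=\omega\times I$ and $x=(x_\alpha,x_3)$. After
rescaling a film of thickness $\e$ to $\Omega$, the gradient and the
averaged Cosserat vector of a deformation $u$ become
$$\nabla_\e u:=\Big(\nabla_\alpha u\,\Big|\,\frac1\e\nabla_3u\Big),
\qquad b_\e[u]:=\frac1\e\int_I\nabla_3u(\cdot,x_3)\,dx_3 .$$
For $(u,\ovb)\in BV(\Omega;\Rb^3)\times\M(\omega;\Rb^3)$, the elastic
energy is
$$J_\e(u,\ovb):=\begin{cases}
\displaystyle\int_\Omega W(\nabla_\e u)\,dx&\text{if }
u\in W^{1,1}(\Omega;\Rb^3)\text{ and }\ovb=b_\e[u],\\[2mm]
+\infty&\text{otherwise.}\end{cases}$$
The limit density is defined, for $\ovxi\in\Rb^{3\times2}$ and
$b\in\Rb^3$, by
\begin{equation}\label{cell}
\Qs W(\ovxi|b):=\inf_{\lambda,\varphi}\Big\{\int_{Q'\times I}
W(\ovxi+\nabla_\alpha\varphi|\lambda\nabla_3\varphi)\,dx:\
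\lambda\int_{Q'\times I}\nabla_3\varphi\,dx=b\Big\},
\end{equation}
where $\lambda>0$ and $\varphi\in W^{1,1}(Q'\times I;\Rb^3)$ is
$Q'$-periodic in $x_\alpha$. The rest of the notation is explained in
section 2.

\begin{Theorem}\label{main}
Let $\omega\subset\Rb^2$ be bounded and open, and let
$W:\Rb^{3\times3}\to[0,+\infty)$ be a Borel function such that, for
some $0<\beta'\le\beta<+\infty$,
\begin{equation}\tag{$H_1$}
\beta'|\xi|\le W(\xi)\le\beta(1+|\xi|)\quad\text{for all }
\xi\in\Rb^{3\times3}.
\end{equation}
Then $J_\e$ $\Gamma$-converges, for the weak* topology of
$BV(\Omega;\Rb^3)\times\M(\omega;\Rb^3)$, to the functional $E$ given
for $u\in BV(\omega;\Rb^3)$ by
\begin{equation}\label{E}
\begin{split}
E(u,\ovb):={}&\int_\omega\Qs W\Big(\nabla_\alpha u\,\Big|\,
\frac{d\ovb}{d\LL^2}\Big)dx_\alpha\\
&+\int_{J_u}(\Qs W)^\infty\Big((u^+-u^-)\otimes\nu_u\,\Big|\,
\frac{d\ovb}{d\HH^1\res J_u}\Big)d\HH^1\\
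&+\int_\omega(\Qs W)^\infty\Big(\frac{dD_\alpha u}{d|D^c_\alpha u|}
\,\Big|\,\frac{d\ovb}{d|D^c_\alpha u|}\Big)d|D^c_\alpha u|\\
&+\int_\omega(\Qs W)^\infty\Big(0\,\Big|\,
\frac{d\ovb}{d|\ovb^\sigma|}\Big)d|\ovb^\sigma|,
\end{split}
\end{equation}
and by $E(u,\ovb):=+\infty$ otherwise. Here $\ovb^\sigma$ is the part
of $\ovb$ which is singular with respect to $\LL^2+|D_\alpha u|$.
\end{Theorem}

This is \cite[Theorem 1.1]{BZZ}, with $\ovb^\sigma$ understood as in
sections 5 and 6 of that paper. It is proved there under the further
hypothesis $(H_2)$ that $|W^\infty(\xi)-W(\xi)|\le C(1+|\xi|^{1-r})$
for some $C>0$ and $r\in(0,1)$. As in the relaxation theorem of
Ambrosio and Dal Maso \cite{ADM}, no such condition is required here.

\begin{Remark}\label{meaning}
As in \cite{BZZ}, $\Gamma$-convergence is meant sequentially. Given
$(u,\ovb)$ and $\e_n\to0^+$, we have to show that:
\begin{enumerate}
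\item[(i)] $E(u,\ovb)\le\liminf_nJ_{\e_n}(u_n,\ovb_n)$ whenever
$(u_n,\ovb_n)\wsto(u,\ovb)$;
\item[(ii)] $\limsup_nJ_{\e_n}(u_n,\ovb_n)\le E(u,\ovb)$ for some
sequence $(u_n,\ovb_n)\wsto(u,\ovb)$.
\end{enumerate}
Property (ii) is trivial unless $u\in BV(\omega;\Rb^3)$.
\end{Remark}

The main difficulty is the lower bound for the three singular terms. In
\cite{BZZ} each of them has its own blow-up argument, in the manner of
\cite{ADM,FM2}. These arguments rely on tangent measures, on the
rectifiability of $J_u$, on a surface cell formula and on Alberti's
Rank One Theorem \cite{A}. We know of no other proof of
Theorem~\ref{main}, but two further approaches to singular points have
since appeared in the theory of lower semicontinuity. Rindler \cite{R}
replaces Alberti's theorem by a rigidity lemma for blow-ups, followed
by a discussion of cases according to the rank. The other approach, for
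which see \cite{ADR}, combines Alberti's theorem, or its extension to
general differential constraints, with the convexity theorem of
Kirchheim and Kristensen \cite{KK}.

Our proof needs no information on the structure of the singular part.
It starts from the classical fact that a singular measure and almost
every translate of it are mutually singular (see \cite{WY,P}). If one
adds up generic translates of a sequence of deformations, the singular
parts of their energies therefore do not interact, whether or not $W$
is convex. On the other hand, the sum of many translates of $u$ is
close to a large multiple of a mollification of $u$. The bulk estimate
applies to this mollification, and the large factor produces the
recession function. The outcome is a Jensen-type inequality,
\eqref{jensen} below, which gives the three singular terms at once.

The nearest earlier device we know is the periodic repetition of a
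one-directional blow-up, as in \cite{ADM,R}. There the copies are
placed side by side, and rigidity serves to match their boundary
values. Here they overlap, so nothing has to be matched. We have not
seen this argument elsewhere. The other steps adapt known ideas. The
bulk estimate is the blow-up argument of Fonseca and M\"uller
\cite{FM1} at Lebesgue points. The upper bound uses the oscillating
test functions of \cite{BFF,BFM,BZZ}, and then mollification and
Reshetnyak's theorem as in \cite{ADM,BZZ}. We perform this last step
globally, by area-strict approximation as in \cite{KR}, so that the
$\Gamma$-limit need not be localized.

Section 2 lists the four textbook results on which the proof rests. In
section 3 we reduce the problem to a Lipschitz density, and section 4
contains the bulk estimate. Sections 5 and 6 prove (i) and (ii),
respectively.

\section{Notations and Preliminaries}

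\noindent For an open set $A$, $\M(A;\Rb^d)$ is the space of finite
Radon measures, that is, the dual of $\C_0(A;\Rb^d)$. Integrable
functions are identified with absolutely continuous measures, and
functions on $A\subset\Rb^2$ with functions on $A\times I$ which do not
depend on $x_3$. Weak* convergence in $BV$ means convergence in $L^1$
together with weak* convergence of the derivatives. Matrices carry the
Euclidean norm. Squares and cubes have sides parallel to the axes,
$Q(x,\rho)\subset\Rb^2$ is the \emph{closed} square with center $x$ and
side $\rho$, and $|Q|:=\LL^2(Q)$. The recession function of $G$ is
$$G^\infty(\xi):=\limsup_{t\to+\infty}\frac{G(t\xi)}{t}.$$

If $\tau\ge0$ is a $\sigma$-finite measure, $d\gamma/d\tau$ is the
density of the part of $\gamma$ which is absolutely continuous with
respect to $\tau$. The Lebesgue decomposition is written
$\gamma=\gamma^a\LL^2+\gamma^s$, so that $\gamma^a$ is a function. For
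a positively $1$-homogeneous Borel function $\Phi\ge0$ we set
$$\int_\omega\Phi(\gamma):=\int_\omega
\Phi\Big(\frac{d\gamma}{d\tau}\Big)d\tau,$$
where $\tau$ is any $\sigma$-finite measure with $\gamma\ll\tau$. The
value does not depend on $\tau$, and it is additive on mutually
singular measures.

Throughout the paper we write
$$F:=\Qs W,\qquad m:=(D_\alpha u|\ovb).$$
Recall that $D^s_\alpha u=(u^+-u^-)\otimes\nu_u\,\HH^1\res J_u+
D^c_\alpha u$. The measures $\LL^2$, $\HH^1\res J_u$, $|D^c_\alpha u|$
and $|\ovb^\sigma|$ are mutually singular, and $m$ is absolutely
continuous with respect to their sum. Hence \eqref{E} reads
\begin{equation}\label{Eshort}
E(u,\ovb)=\int_\omega F(m^a)\,dx_\alpha+\int_\omega F^\infty(m^s).
\end{equation}
The jump and Cantor parts will not appear again.

We use the following standard results (see \cite{AFP}, and \cite{D} for
(c)).

\begin{enumerate}
\item[(a)] \emph{Differentiation of measures.} Let $\gamma$ and
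$\tau\ge0$ be finite measures on an open subset of $\Rb^2$. Then
$\gamma(Q(x,\rho))/\tau(Q(x,\rho))\to\frac{d\gamma}{d\tau}(x)$ as
$\rho\to0$, for $\tau$-a.e.\ $x$ (for squares, see
\cite[Proposition 2.2]{ADM}). Moreover, $\LL^2$-a.e.\ $x$ is a
\emph{Lebesgue point} of $\gamma$, in the sense that
$$|\gamma-\gamma^a(x)\LL^2|(Q(x,\rho))=o(\rho^2).$$

\item[(b)] \emph{Poincar\'e and trace inequalities.} There is $c\ge1$
such that, for every open cube $R\subset\Rb^d$ of side $\rho$, $d=2,3$,
and every $w\in BV(R;\Rb^3)$ with zero mean,
\begin{equation}\label{poincare}
\frac1\rho\int_R|w|\,dx+\int_{\partial R}|w|\,d\HH^{d-1}\le c\,|Dw|(R).
\end{equation}

\item[(c)] \emph{Riemann-Lebesgue Lemma.} If $g\in L^1_{\rm
loc}(\Rb^2)$ is $Q'$-periodic, then $g(\cdot/t)$ converges weakly in
$L^1(\omega)$ to $\int_{Q'}g$ as $t\to0^+$.

\item[(d)] \emph{Reshetnyak's Continuity Theorem} \cite[Theorem
2.39]{AFP}. Let $\gamma_k\wsto\gamma$ in $\M(\omega;\Rb^d)$ and
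$\limsup_k|\gamma_k|(\omega)\le|\gamma|(\omega)$. Then
$\int_\omega\Phi(\gamma_k)\to\int_\omega\Phi(\gamma)$ for every
continuous, positively $1$-homogeneous $\Phi:\Rb^d\to[0,+\infty)$.
\end{enumerate}

If $\Phi$ in (d) is only upper semicontinuous, then on the unit sphere
it is a decreasing limit of continuous functions. Applying (d) to their
homogeneous extensions gives
\begin{equation}\label{resh}
\limsup_{k\to+\infty}\int_\omega\Phi(\gamma_k)\le\int_\omega\Phi(\gamma).
\end{equation}

\section{Properties of the energy densities}

\subsection{The stored energy density}

\noindent In \cite{BZZ}, $W$ is made Lipschitz by passing to its
quasiconvex envelope. Under linear growth the Lipschitz envelope is
enough. With $c$ as in \eqref{poincare}, put
$$L:=c\beta,\qquad
V(\xi):=\inf_{\zeta\in\Rb^{3\times3}}\{W(\zeta)+L|\xi-\zeta|\}.$$
Then $V$ is $L$-Lipschitz, and $\beta'|\xi|\le V(\xi)\le W(\xi)$
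because $L\ge\beta'$.

\begin{Proposition}\label{envelope}
Let $A\subset\Rb^2$ be bounded and open, $v\in W^{1,1}(A\times
I;\Rb^3)$ and $\e,\delta>0$. There is $w\in W^{1,1}(A\times I;\Rb^3)$,
equal to $v$ outside a compact subset of $A\times I$, such that
$$\|w-v\|_{L^1}\le\delta,\qquad
\int_{A\times I}W(\nabla_\e w)\,dx\le
\int_{A\times I}V(\nabla_\e v)\,dx+\delta.$$
In particular $b_\e[w]=b_\e[v]$.
\end{Proposition}

\begin{proof}
After a dilation of $x_3$, we may work with the ordinary gradient on
$U:=A\times\e I$. Let $R$ range over the closed cubes of the grid
$h\Zb^3$ which lie in $U$. Let $\xi_R$ be the mean of $\nabla v$ on
$R$, and choose $\zeta_R$ with $W(\zeta_R)+L|\xi_R-\zeta_R|\le
V(\xi_R)+h$. Since $V$ is $L$-Lipschitz,
\begin{align*}
a_h&:=\sum_R\int_R\big(W(\zeta_R)+L|\nabla v-\zeta_R|\big)dx\\
&\le\int_U\big(V(\nabla v)+h\big)dx+2L\sum_R\int_R|\nabla v-\xi_R|\,dx,
\end{align*}
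so that $\limsup_{h\to0}a_h\le\int_UV(\nabla v)\,dx$.

Let $\ell_R$ be the affine map with gradient $\zeta_R$ and with the
same mean as $v$ on $R$. For small $s>0$ define
$$w:=v+\min\{1,\dist(\cdot,\partial R)/s\}\,(\ell_R-v)
\quad\text{on each }R,$$
and $w:=v$ elsewhere. On the layer $R_s:=\{x\in R:\dist(x,\partial
R)<s\}$ we have $|\nabla w|\le|\nabla v|+|\zeta_R|+|v-\ell_R|/s$, and
on $R\setminus R_s$ we have $\nabla w=\zeta_R$. Moreover, by
\eqref{poincare},
$$\limsup_{s\to0}\frac\beta s\int_{R_s}|v-\ell_R|\,dx
\le\beta\int_{\partial R}|v-\ell_R|\,d\HH^2
\le L\int_R|\nabla v-\zeta_R|\,dx.$$
Using $(H_1)$ on the layers, and \eqref{poincare} once more, we obtain
$$\limsup_{s\to0}\int_UW(\nabla w)\,dx\le
a_h+\int_{U\setminus\bigcup R}W(\nabla v)\,dx,
\qquad\|w-v\|_{L^1}\le\frac{ch}{L}\,a_h.$$
As $\LL^3(U\setminus\bigcup R)\to0$ when $h\to0$, it suffices to take
first $h$ and then $s$ small.
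\end{proof}

Let $(\lambda,\varphi)$ be admissible in \eqref{cell}, and apply the
proposition with $A=Q'$, $\e=1/\lambda$ and $v=\ovxi x_\alpha+\varphi$.
The pair $(\lambda,\varphi+w-v)$ is again admissible. Hence $\Qs
W\le\Qs V$, and so $\Qs W=\Qs V$.

It follows that Theorem \ref{main} for $V$ implies Theorem \ref{main}
for $W$. Property (i) carries over because $V\le W$. For (ii), apply
the proposition with $\delta=1/n$ to the $n$-th term of a recovery
sequence for $V$. This changes neither the Cosserat vectors nor the
$L^1$ limit, and the new sequence is bounded in $BV$ by $(H_1)$.

\emph{From now on we assume that $W$ is $L$-Lipschitz.} With
$\kappa:=L/\beta'\ge1$, we then have
\begin{equation}\label{subadd}
W(\xi+\zeta)\le W(\xi)+L|\zeta|,\qquad L|\zeta|\le\kappa W(\zeta).
\end{equation}

\subsection{The limit density}

\noindent The substitution $\varphi=\psi+x_3b/\lambda$ turns
\eqref{cell} into
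\begin{equation}\label{cell0}
F(\xi)=\inf_{\lambda,\psi}\Big\{\int_{Q'\times I}
W\big(\xi+(\nabla_\alpha\psi|\lambda\nabla_3\psi)\big)dx:\
\int_{Q'\times I}\nabla_3\psi\,dx=0\Big\},
\end{equation}
with $\lambda>0$ and $\psi$ periodic as before. For
$(t,\xi)\in\Rb\times\Rb^{3\times3}$, set $\widehat
F(t,\xi):=|t|F(\xi/|t|)$ if $t\ne0$, and $\widehat
F(0,\xi):=F^\infty(\xi)$.

\begin{Proposition}\label{propF}
The functions $F$ and $F^\infty$ are nonnegative and $L$-Lipschitz. The
function $\widehat F$ is positively $1$-homogeneous and upper
semicontinuous. If $\xi_k\to\xi$, then
\begin{equation}\label{squares}
\limsup_{k\to+\infty}\frac{F(k^2\xi_k)}{k^2}=F^\infty(\xi).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{cell0}, $F$ is an infimum of nonnegative $L$-Lipschitz
functions. Hence $F$, the functions $F(t\,\cdot)/t$ and $F^\infty$ are
nonnegative and $L$-Lipschitz. Thus $\widehat F$ is $L$-Lipschitz in
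$\xi$. It is homogeneous, and upper semicontinuous in $t$, by its
definition. So it is jointly upper semicontinuous. In \eqref{squares}
we may take $\xi_k=\xi$, and it remains to note that
$$\frac{F(t\xi)}t\le\frac{F(k^2\xi)}{k^2}+L|\xi|\,\frac{2k+1}{k^2}
\qquad\text{for }k^2\le t\le(k+1)^2.$$
\end{proof}

\section{Properties of the limit energy}

\noindent Let $A\subset\Rb^2$ be bounded and open. By a \emph{triple}
on $A$ we mean $(u,\ovb,\mu)$ with $u\in BV(A;\Rb^3)$,
$\ovb\in\M(A;\Rb^3)$ and $\mu$ a finite nonnegative measure on $A$. We
call it \emph{attainable} if there are $\e_n\to0^+$ and $u_n\in
W^{1,1}(A\times I;\Rb^3)$ such that
\begin{equation}\label{attain}
u_n\to u\text{ in }L^1,\qquad b_{\e_n}[u_n]\wsto\ovb,\qquad
\mu_n:=\int_IW(\nabla_{\e_n}u_n)\,dx_3\wsto\mu.
\end{equation}
We say that a triple satisfies the \emph{cell inequality} for a
function $G:\Rb^{3\times3}\to\Rb$ if
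\begin{equation}\label{cellineq}
\begin{split}
|Q|\,G\Big(\nabla\ell\,\Big|\,\frac1{|Q|}\int_Q\theta\,d\ovb\Big)
\le{}&\int_Q\big(1+\kappa(1-\theta)\big)d\mu\\
&+L\int_Q\big((1-\theta)|\nabla\ell|+|\nabla\theta|\,|u-\ell|\big)dx_\alpha
\end{split}
\end{equation}
for every closed square $Q\subset A$, every $\theta\in\C^1_c({\rm
int}\,Q;[0,1])$ and every affine map $\ell:\Rb^2\to\Rb^3$. Since $Q$ is
compact, the right-hand side is sequentially upper semicontinuous under
weak* convergence of $\mu\ge0$ and $L^1$ convergence of $u$.

\begin{Lemma}\label{cutoff}
Every attainable triple satisfies the cell inequality for $F$.
\end{Lemma}

\begin{proof}
Let $Q=Q(x_0,\rho)$ and $w_n:=\ell+\theta(u_n-\ell)$. We test
\eqref{cell} with $\lambda=\rho/\e_n$ and
$\varphi(y)=\rho^{-1}(w_n-\ell)(x_0+\rho y_\alpha,y_3)$, which vanishes
near $\partial Q'\times I$. This gives
$$|Q|\,F\Big(\nabla\ell\,\Big|\,\frac1{|Q|}\int_Q\theta\,
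b_{\e_n}[u_n]\,dx_\alpha\Big)\le\int_{Q\times I}W(\nabla_{\e_n}w_n)\,dx.$$
Now
$$|\nabla_{\e_n}w_n-\nabla_{\e_n}u_n|\le
(1-\theta)\big(|\nabla_{\e_n}u_n|+|\nabla\ell|\big)
+|\nabla\theta|\,|u_n-\ell|,$$
so that, by \eqref{subadd},
$$W(\nabla_{\e_n}w_n)\le\big(1+\kappa(1-\theta)\big)W(\nabla_{\e_n}u_n)
+L\big((1-\theta)|\nabla\ell|+|\nabla\theta|\,|u_n-\ell|\big).$$
We integrate over $Q\times I$ and let $n\to+\infty$, using
\eqref{attain} and the continuity of $F$.
\end{proof}

\begin{Lemma}\label{lebesgue}
Let $(u,\ovb,\mu)$ satisfy the cell inequality for a continuous
function $G$. Then $G(m^a(x_0))\le\mu^a(x_0)$ at every common Lebesgue
point $x_0$ of $m=(D_\alpha u|\ovb)$ and $\mu$.
\end{Lemma}

\begin{proof}
Write $m^a(x_0)=(\ovxi|b)$. Fix $\eta\in\C^1_c(Q';[0,1])$ and put
$t:=\int_{Q'}\eta$. In \eqref{cellineq} take $Q=Q(x_0,\rho)$ and
$\theta=\eta((\cdot-x_0)/\rho)$, and let $\ell$ have gradient $\ovxi$
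and the same mean as $u$ on $Q$. By \eqref{poincare},
$$\int_Q|\nabla\theta|\,|u-\ell|\,dx_\alpha\le
c\,\|\nabla\eta\|_\infty\,|D_\alpha u-\ovxi\LL^2|(Q)=o(\rho^2).$$
Dividing \eqref{cellineq} by $\rho^2$ and letting $\rho\to0$, we get
$$G(\ovxi|tb)\le\big(1+\kappa(1-t)\big)\mu^a(x_0)+L(1-t)|\ovxi|.$$
It remains to choose $\eta$ with $t$ arbitrarily close to $1$.
\end{proof}

\section{Proof of the lower bound}

\begin{Lemma}\label{lower}
If $\e_n\to0^+$ and $(u_n,\ovb_n)\wsto(u,\ovb)$ in
$BV(\Omega;\Rb^3)\times\M(\omega;\Rb^3)$, then
$E(u,\ovb)\le\liminf_nJ_{\e_n}(u_n,\ovb_n)$.
\end{Lemma}

\begin{proof}
We may assume that the energies are bounded and converge. By $(H_1)$,
$\|\nabla_3u_n\|_{L^1}=O(\e_n)$, so $D_3u=0$ and $u\in
BV(\omega;\Rb^3)$. Along a subsequence, \eqref{attain} holds on
$\omega$ for some $\mu$, and
$\mu(\omega)\le\lim_nJ_{\e_n}(u_n,\ovb_n)$. Lemmas \ref{cutoff} and
\ref{lebesgue} give
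\begin{equation}\label{bulk}
F(m^a)\le\mu^a\quad\LL^2\text{-a.e.\ in }\omega.
\end{equation}
Set $\tilde\mu:=\kappa\mu^a\LL^2+\mu^s$. We shall prove below that
\begin{equation}\label{jensen}
F^\infty(m(R))\le\tilde\mu(R)
\end{equation}
for every closed square $R\subset\omega$ with $(|m|+\mu)(\partial R)=0$.

For any $x\in\omega$, this applies to $R=Q(x,\rho)$ for all small
$\rho$ outside a countable set. Divide by $|m^s|(R)$ and let
$\rho\to0$. Since $F^\infty$ is continuous and homogeneous, and $|m^s|$
is singular with respect to $\LL^2$, the differentiation theorem (a)
yields
$$F^\infty\Big(\frac{dm^s}{d|m^s|}\Big)\le\frac{d\mu^s}{d|m^s|}
\qquad|m^s|\text{-a.e.\ in }\omega.$$
Hence $\int_\omega F^\infty(m^s)\le\mu^s(\omega)$. Together with
\eqref{bulk} and \eqref{Eshort}, this gives $E(u,\ovb)\le\mu(\omega)$.
\end{proof}

\noindent{\bf Proof of (\ref{jensen}).} Fix an open disc $B$ centered
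at $0$ such that $R+\overline B\subset\omega$. Fix also a Borel set
$N\subset\omega$ with $\LL^2(N)=0$ and $\mu^s(\omega\setminus N)=0$,
and extend $\mu$ by zero to $\Rb^2$.

\medskip

{\bf Step 1. Choice of the translations.} By Fubini's theorem,
$$\int_{\Rb^2}\mu(N+h)\,dh=\int_\omega\LL^2(y-N)\,d\mu(y)=0.$$
Thus $\mu(N+h)=\mu(N-h)=0$ for almost every $h$. Divide $R$ into $k^2$
equal squares, and pick a point $h_i$ in the $i$-th square, one after
the other. By avoiding a Lebesgue null set at each stage, we can ensure
that
\begin{equation}\label{generic}
\mu(N+h_i-h_j)=0\quad\text{for all }i\ne j.
\end{equation}
For a function $v$ on $\Omega$ or on $\omega$, and for a measure
$\gamma$ on $\omega$, define
$$S_kv(x_\alpha,x_3):=\sum_{i=1}^{k^2}v(x_\alpha+h_i,x_3),\qquad
S_k\gamma(X):=\sum_{i=1}^{k^2}\gamma(X+h_i),$$
where $x_\alpha\in B$ and $X\subset B$ is a Borel set.

\medskip

{\bf Step 2. The energy of the sum.} We claim that $(S_ku,S_k\ovb,\nu_k)$
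is attainable on $B$ for some measure
\begin{equation}\label{sum}
\nu_k\le S_k\tilde\mu.
\end{equation}
Keep $k$ fixed. As $n\to+\infty$, we have $S_ku_n\to S_ku$ in
$L^1(B\times I;\Rb^3)$ and $b_{\e_n}[S_ku_n]\wsto S_k\ovb$ in
$\M(B;\Rb^3)$. By \eqref{subadd}, for all matrices $\xi_i$ and
\emph{every} index $j$,
$$W\Big(\sum_i\xi_i\Big)\le W(\xi_j)+\kappa\sum_{i\ne j}W(\xi_i).$$
We apply this to $\xi_i=\nabla_{\e_n}u_n(x_\alpha+h_i,x_3)$. It shows
that the functions $\int_IW(\nabla_{\e_n}S_ku_n)\,dx_3$ are bounded in
$L^1(B)$, and that the weak* limit $\nu_k$ of a subsequence satisfies
\begin{equation}\label{everyj}
\nu_k(X)\le\mu(X+h_j)+\kappa\sum_{i\ne j}\mu(X+h_i)
\end{equation}
for every $j$ and every Borel set $X\subset B$. We distinguish two
cases.
\begin{itemize}
\item Suppose that $X\subset N-h_j$ for some $j$. For this $j$ the sum
in \eqref{everyj} vanishes, by \eqref{generic}. Since
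$\mu\le\tilde\mu$, we get $\nu_k(X)\le\mu(X+h_j)\le S_k\tilde\mu(X)$.
\item Suppose that $X$ meets none of the sets $N-h_i$. Then
$\kappa\mu(X+h_i)=\tilde\mu(X+h_i)$ for all $i$. Since $\kappa\ge1$,
\eqref{everyj} again gives $\nu_k(X)\le S_k\tilde\mu(X)$.
\end{itemize}
Every Borel subset of $B$ is a finite disjoint union of Borel sets of
these two kinds, and \eqref{sum} follows.

\medskip

{\bf Step 3. The limit of many translates.} Put $T_k:=k^{-2}S_k$. For a
finite measure $\gamma$ on $\omega$, define the bounded function
$$T\gamma(x):=\frac{\gamma(R+x)}{|R|},\qquad x\in B.$$
In particular $Tu=|R|^{-1}\int_Ru(\cdot+h)\,dh$, so $T_ku\to Tu$ in
$L^1(B;\Rb^3)$ by the continuity of translations in $L^1$. Moreover
$T_k\gamma\wsto T\gamma$ on $B$. Indeed, let $g\in\C_0(B)$ be extended
by zero. By the uniform convergence of Riemann sums and Fubini's
theorem,
$$\int_Bg\,dT_k\gamma=\int_\omega\frac1{k^2}\sum_ig(y-h_i)\,d\gamma(y)
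\longrightarrow\int_\omega\frac1{|R|}\int_Rg(y-h)\,dh\,d\gamma(y)
=\int_Bg\,T\gamma\,dx_\alpha.$$
Passing to the limit in $D_\alpha T_ku=T_kD_\alpha u$, we see that
$(D_\alpha Tu|T\ovb)=Tm$.

Now fix $Q\subset B$, $\theta$ and $\ell$ as in \eqref{cellineq}. Apply
Lemma \ref{cutoff} to the triple of Step 2 and to the affine map
$k^2\ell$. After using \eqref{sum} and dividing by $k^2$, we find
\begin{align*}
\frac{|Q|}{k^2}\,F\Big(k^2\nabla\ell\,\Big|\,
\frac{k^2}{|Q|}\int_Q\theta\,dT_k\ovb\Big)
\le{}&\int_Q\big(1+\kappa(1-\theta)\big)dT_k\tilde\mu\\
&+L\int_Q\big((1-\theta)|\nabla\ell|
+|\nabla\theta|\,|T_ku-\ell|\big)dx_\alpha.
\end{align*}
Take the upper limit as $k\to+\infty$. By \eqref{squares}, the triple
$(Tu,T\ovb,T\tilde\mu)$ satisfies the cell inequality for $F^\infty$ on
$B$.

Since $(|m|+\tilde\mu)(\partial R)=0$, the functions $Tm$ and
$T\tilde\mu$ are continuous at $0$, by dominated convergence. So $0$ is
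a Lebesgue point of both, and Lemma \ref{lebesgue} gives
$F^\infty(Tm(0))\le T\tilde\mu(0)$. Multiplying by $|R|$, we obtain
\eqref{jensen}.\qed

\section{The upper bound}

\noindent Fix $\e_n\to0^+$. Let $\{g_i\}$ be dense in the unit ball of
$\C_0(\omega;\Rb^3)$. The norm
$\|\gamma\|_*:=\sum_i2^{-i}|\int_\omega g_i\cdot d\gamma|$ induces the
weak* topology on bounded subsets of $\M(\omega;\Rb^3)$. Define
$$J^+(u,\ovb):=\inf\Big\{\limsup_{n\to+\infty}J_{\e_n}(u_n,\ovb_n):\
\|u_n-u\|_{L^1}+\|\ovb_n-\ovb\|_*\to0\Big\}.$$
This is a $\Gamma$-upper limit in a metric space. By the usual diagonal
argument, it is lower semicontinuous and the infimum is attained (see
\cite[Propositions 6.8 and 8.1]{DM}). If the infimum is finite, an
optimal sequence is bounded in
$BV(\Omega;\Rb^3)\times\M(\omega;\Rb^3)$ by $(H_1)$, and hence
converges weakly*. Property (ii) is therefore a consequence of the next
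lemma.

\begin{Lemma}\label{upper}
We have $J^+(u,\ovb)\le E(u,\ovb)$ for all $u\in BV(\omega;\Rb^3)$ and
$\ovb\in\M(\omega;\Rb^3)$.
\end{Lemma}

\begin{proof}
We shall prove below that
\begin{equation}\label{sobolev}
J^+(u,b)\le\int_\omega F(\nabla_\alpha u|b)\,dx_\alpha
\quad\text{if }u\in W^{1,1}(\omega;\Rb^3),\ b\in\C^\infty_c(\omega;\Rb^3).
\end{equation}
The general case follows by the Meyers-Serrin construction (compare
\cite[Theorem 3.9]{AFP}), which needs no regularity of
$\partial\omega$.

Let $\{\omega_i\}_{i\ge1}$ be a locally finite cover of $\omega$ by
open sets $\omega_i\subset\subset\omega$, and let
$\chi_i\in\C^\infty_c(\omega_i;[0,1])$ form a partition of unity. Given
$k\ge1$, choose standard mollifiers $\varrho_i$ of radius less than
both $1/k$ and $\dist({\rm supp}\,\chi_i,\partial\omega_i)$, such that
$$\|\varrho_i*f-f\|_{L^1}\le2^{-i}/k\qquad\text{for }
f=\chi_i,\quad f=\chi_iu,\quad f=u\otimes\nabla\chi_i.$$
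For a finite measure $\gamma$ on $\omega$, put
$P_k\gamma:=\sum_i\varrho_i*(\chi_i\gamma)$. Then
$\|P_k\gamma\|_{L^1}\le|\gamma|(\omega)$. Also $P_k\gamma\wsto\gamma$,
because functions in $\C_0(\omega)$, extended by zero, are uniformly
continuous.

Let $u_k:=P_ku$, and take $b_k\in\C_c^\infty(\omega;\Rb^3)$ with
$\|b_k-P_k\ovb\|_{L^1}\le1/k$. Since $\sum_i\nabla\chi_i=0$,
$$\nabla_\alpha u_k-P_kD_\alpha u=
\sum_i\big(\varrho_i*(u\otimes\nabla\chi_i)-u\otimes\nabla\chi_i\big).$$
This function has $L^1(\omega)$ norm at most $1/k$, and so have $u_k-u$
and $P_k1-1$. Hence the $\Rb\times\Rb^{3\times3}$-valued measures
$$M:=(\LL^2,m),\qquad M_k:=\big(1,(\nabla_\alpha u_k|b_k)\big)\LL^2$$
on $\omega$ satisfy $|M_k-P_kM|(\omega)\le3/k$. It follows that
$M_k\wsto M$ and $\limsup_k|M_k|(\omega)\le|M|(\omega)$. We now use, in
this order, the lower semicontinuity of $J^+$, \eqref{sobolev},
\eqref{resh} with $\Phi=\widehat F$, and \eqref{Eshort}:
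$$J^+(u,\ovb)\le\liminf_{k\to+\infty}J^+(u_k,b_k)
\le\limsup_{k\to+\infty}\int_\omega\widehat F(M_k)
\le\int_\omega\widehat F(M)=E(u,\ovb).$$
\end{proof}

\noindent{\bf Proof of (\ref{sobolev}).} Fix $\delta>0$. Choose
finitely many disjoint open squares $R_i\subset\omega$ and matrices
$\xi_i$ such that
$$\sum_i\int_{R_i}|(\nabla_\alpha u|b)-\xi_i|\,dx_\alpha\le\delta,\qquad
\int_{\omega\setminus\bigcup R_i}W(\nabla_\alpha u|b)\,dx_\alpha\le\delta.$$
Next choose pairs $(\lambda_i,\psi_i)$, admissible in \eqref{cell0} and
extended periodically in $x_\alpha$, such that
$Z_i:=(\nabla_\alpha\psi_i|\lambda_i\nabla_3\psi_i)$ satisfies
$$\int_{Q'\times I}W(\xi_i+Z_i)\,dx\le F(\xi_i)+\delta.$$
Finally choose $\theta_i\in\C_c^\infty(R_i;[0,1])$ with
$\sum_i\|Z_i\|_{L^1(Q'\times I)}\int_{R_i}(1-\theta_i)\,dx_\alpha\le\delta$.
Define
$$u_n(x):=u(x_\alpha)+\e_nx_3\,b(x_\alpha)+\sum_i\lambda_i\e_n\,
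\theta_i(x_\alpha)\,\psi_i\Big(\frac{x_\alpha}{\lambda_i\e_n},x_3\Big),$$
and $Z_{i,n}(x):=Z_i(x_\alpha/(\lambda_i\e_n),x_3)$.

The rescaled functions $\psi_i$ are bounded in $L^1(\Omega;\Rb^3)$.
Therefore $u_n\to u$ in $L^1(\Omega;\Rb^3)$, and
$$\nabla_{\e_n}u_n=(\nabla_\alpha u|b)+\sum_i\theta_iZ_{i,n}+r_n,
\qquad\|r_n\|_{L^1}=O(\e_n).$$
Since $\nabla_3\psi_i$ has zero mean, the Riemann-Lebesgue Lemma gives
$b_{\e_n}[u_n]\wsto b$. As $W$ is $L$-Lipschitz,
\begin{align*}
\int_\Omega W(\nabla_{\e_n}u_n)\,dx\le{}&
\sum_i\int_{R_i\times I}\big(W(\xi_i+Z_{i,n})
+L(1-\theta_i)|Z_{i,n}|\big)dx\\
&+(1+L)\delta+L\|r_n\|_{L^1}.
\end{align*}
We let $n\to+\infty$, using the Riemann-Lebesgue Lemma again. Since $F$
is nonnegative and $L$-Lipschitz, we get
\begin{align*}
J^+(u,b)&\le\sum_i|R_i|\big(F(\xi_i)+\delta\big)+(1+2L)\delta\\
&\le\int_\omega F(\nabla_\alpha u|b)\,dx_\alpha
+\big(\LL^2(\omega)+1+3L\big)\delta.
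\end{align*}
Letting $\delta\to0$ proves \eqref{sobolev}, and the proof of Theorem
\ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{A} G.~Alberti, Rank one property for derivatives of functions
with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf
123} (1993), 239--274.

\bibitem{ADM} L.~Ambrosio and G.~Dal Maso, On the relaxation in
$BV(\Omega;\Rb^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.}
{\bf 109} (1992), 76--97.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Oxford University
Press, 2000.

\bibitem{ADR} A.~Arroyo-Rabasa, G.~De Philippis and F.~Rindler, Lower
semicontinuity and relaxation of linear-growth integral functionals
under PDE constraints, \emph{Adv. Calc. Var.} {\bf 13} (2020),
219--255; arXiv:1701.02230.

\bibitem{BZZ} J.-F.~Babadjian, E.~Zappale and H.~Zorgati, Dimensional
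reduction for energies with linear growth involving the bending moment,
\emph{J. Math. Pures Appl.} {\bf 90} (2008), 520--549; arXiv:0711.0591.

\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca and M.~L.~Mascarenhas, Bending
moment in membrane theory, \emph{J. Elasticity} {\bf 73} (2003), 75--99.

\bibitem{BFF} A.~Braides, I.~Fonseca and G.~Francfort, 3D-2D asymptotic
analysis for inhomogeneous thin films, \emph{Indiana Univ. Math. J.}
{\bf 49} (2000), 1367--1404.

\bibitem{D} B.~Dacorogna, \emph{Direct Methods in the Calculus of
Variations}, Springer, 1989.

\bibitem{DM} G.~Dal Maso, \emph{An Introduction to
$\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{FM1} I.~Fonseca and S.~M\"uller, Quasi-convex integrands and
lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} {\bf 23}
(1992), 1081--1098.

\bibitem{FM2} I.~Fonseca and S.~M\"uller, Relaxation of quasiconvex
functionals in $BV(\Omega,\Rb^p)$ for integrands $f(x,u,\nabla u)$,
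\emph{Arch. Rational Mech. Anal.} {\bf 123} (1993), 1--49.

\bibitem{KK} B.~Kirchheim and J.~Kristensen, On rank one convex
functions that are homogeneous of degree one, \emph{Arch. Ration. Mech.
Anal.} {\bf 221} (2016), 527--558; arXiv:1505.04654.

\bibitem{KR} J.~Kristensen and F.~Rindler, Relaxation of signed
integral functionals in $BV$, \emph{Calc. Var. Partial Differential
Equations} {\bf 37} (2010), 29--62.

\bibitem{LR} H.~Le Dret and A.~Raoult, The nonlinear membrane model as
variational limit of nonlinear three-dimensional elasticity, \emph{J.
Math. Pures Appl.} {\bf 74} (1995), 549--578.

\bibitem{P} V.~Prokaj, A characterization of singular measures,
\emph{Real Anal. Exchange} {\bf 29} (2003/04), 805--812.

\bibitem{R} F.~Rindler, Lower semicontinuity and Young measures in $BV$
without Alberti's Rank-One Theorem, \emph{Adv. Calc. Var.} {\bf 5}
(2012), 127--159; arXiv:1010.0242.

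\bibitem{WY} N.~Wiener and R.~C.~Young, The total variation of
$g(x+h)-g(x)$, \emph{Trans. Amer. Math. Soc.} {\bf 35} (1933),
327--340.

\end{thebibliography}

\end{document}
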